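\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Horizontal curves and exotic contact structures]{Complete horizontal curves and exotic complex contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a completely nonintegrable holomorphic distribution on a complex manifold of dimension at least three. We prove that every holomorphic curve tangent to $\xi$, defined on a compact bordered Riemann surface $M$, is a uniform limit of topological embeddings of $M$ whose restrictions to $\Int M$ are complete holomorphic immersions tangent to $\xi$. This solves a problem of Alarc\'on, Forstneri\v c and L\'opez. The proof pushes the boundary of the curve along horizontal disks tangent to supporting hyperplanes of balls. We also solve the next problem on their list: $\C^{2n+1}$, $n\ge1$, carries a continuum of pairwise nonisomorphic holomorphic contact structures. They are distinguished by the Legendrian lines in a hyperplane.
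\end{abstract}

\maketitle

\section{Introduction}

A \emph{holomorphic distribution} on a complex manifold $W$ is a holomorphic subbundle $\xi\subset TW$. It is \emph{completely nonintegrable} if its local holomorphic sections and their iterated Lie brackets span $TW$ at every point. The basic example is a \emph{contact structure}, the kernel of a holomorphic $1$-form $\alpha$ on a manifold of dimension $2n+1$ such that $\alpha\wedge(d\alpha)^n$ has no zeros. Engel structures and the horizontal distributions of the twistor spaces of the spheres $S^{2n}$, $n\ge3$, are examples of higher corank.

Let $M$ be a compact bordered Riemann surface, always connected and with smooth nonempty boundary $bM$. A \emph{horizontal curve} is a $\mathcal C^1$ map $f\colon M\to W$ which is holomorphic on $\Int M$ and satisfies $df(TM)\subset\xi$. In the contact case such curves are called \emph{Legendrian}. An immersion $\Int M\to W$ is \emph{complete} if the image of every divergent path has infinite length. For relatively compact images this does not depend on the Riemannian metric on $W$.

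Alarc\'on, Forstneri\v c and L\'opez proved in \cite[Theorem 1.2]{AFL} that Legendrian curves in the standard $\C^{2n+1}$ are uniform limits of complete ones with Jordan boundaries. This is now called the \emph{Calabi--Yau property}, after the corresponding result for minimal surfaces \cite{ADFL}. Alarc\'on and Forstneri\v c \cite[Theorem 1.3]{AF} extended it to Legendrian immersions in any complex contact manifold. Svetina \cite{Sve} constructed proper and complete Legendrian curves in convex domains of $\C^{2n+1}$, $n\ge2$. All these proofs take place in Darboux coordinates, where one component of a curve is recovered from the others by an integration. A general distribution has no such normal form, and \cite[Problem 1.4]{AFL} asks whether every bordered Riemann surface admits a bounded complete horizontal map, immersion or embedding when the corank is at least two. We prove the full approximation theorem.

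\begin{thm}\label{main}
Suppose $\xi$ is a completely nonintegrable holomorphic distribution on a complex manifold $W$, $\dim W\ge2$, and $f\colon M\to W$ is a horizontal curve. Then $f$ is a uniform limit of continuous maps $F\colon M\to W$ such that $F|_{\Int M}$ is a complete horizontal holomorphic immersion. If $\dim W\ge3$, the maps $F$ may be chosen injective on $M$.
\end{thm}

The starting curve may be constant, which answers the problem in its strongest form.

\begin{cor}\label{exist}
Let $(W,\xi)$ be as above with $\dim W\ge3$. Every nonempty open subset of $W$ contains a topologically embedded copy of $M$ whose interior is a complete horizontal holomorphic curve.
\end{cor}

For immersions, nonintegrability may be dropped altogether.

\begin{cor}\label{rank}
Let $\xi$ be any holomorphic distribution of positive rank. The first conclusion of Theorem \ref{main} holds for all horizontal curves if and only if the rank of $\xi$ is at least two.
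\end{cor}

For instance, the projections of horizontal curves in the twistor space of $S^{2n}$ are Calabi's isotropic minimal surfaces \cite{Cal}, and the projection is isometric on $\xi$. These surfaces therefore have the Calabi--Yau property for immersions for every $n\ge2$. The case $n=2$ is contained in \cite{F21}.

The geometric idea is taken from \cite[Section 2.1 and Lemma 3.2]{Sve}. There, the boundary of a curve is pushed along linear Legendrian disks placed in complex hyperplanes parallel to the supporting hyperplanes of a convex set. This refines \cite[Proposition 6.1]{AFL}, and the accompanying Pythagorean estimate goes back to Nadirashvili \cite{Nad}. The reason such disks exist is that a hyperplane meets a subspace of dimension at least two in at least a line, and this has nothing to do with the contact condition. We replace the linear disks by orbits of constant linear combinations of a frame of $\xi$.

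Two further steps are needed. First, we solve the Riemann--Hilbert problem at the level of the coefficients of the velocity in this frame, along the whole boundary at once (Lemma \ref{RH}). This makes gluing and exposing of boundary points unnecessary. Second, the period problem degenerates at singular curves, which in the real setting can be rigid \cite{BH}. We show that the holomorphic period map is nevertheless open (Lemma \ref{period}). The dimension count behind this is a version of the theorem of del Pino and Shin \cite{dPS} that singular germs have infinite codimension.

Legendrian lines in a hyperplane also lead to a solution of a second problem. Forstneri\v c \cite{F17} found a Kobayashi hyperbolic, hence nonstandard, contact structure on $\C^{2n+1}$. In \cite[Problem 1.5]{AFL} it is asked whether $\C^3$ has infinitely many, or even uncountably many, contact structures up to biholomorphism. Call a homogeneous polynomial $P$ \emph{nonsingular} if $dP$ has no zeros outside the origin.

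\begin{thm}\label{exotic}
For every $n\ge1$ there are holomorphic contact forms $\alpha_P$ on $\C^{2n+1}$, depending affinely on a polynomial $P$ in $2n$ variables, with the following properties.
\begin{enumerate}[label=\Roman*)]
\item If $P,Q$ are nonsingular homogeneous polynomials of degree at least two and $\ker\alpha_P$ is isomorphic to $\ker\alpha_Q$, then $P=Q\circ A$ for some $A\in GL_{2n}(\C)$.
\item The contact structure $\ker\alpha_1$ is complete hyperbolic.
\end{enumerate}
In particular, $\C^{2n+1}$ carries a continuum of pairwise nonisomorphic holomorphic contact structures.
\end{thm}

On $\C^3$, the polynomials $xy(x-y)(x-cy)$ give an affine line of contact forms on which each isomorphism class occurs for at most six values $c\ne0,1$. The closest earlier result is that of Coelho and Pia \cite{CP}, who used entire horizontal curves to distinguish uncountably many Engel structures on $\C^4$. Theorem \ref{exotic} is proven in Section \ref{secExotic}, which does not use the Riemann--Hilbert method and may be read independently.

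\section{Preliminaries}

In this section and the next, $\xi$ is completely nonintegrable of rank $m\ge2$, and $N=\dim W$.

\subsection{Horizontal curves as solutions of a control system}\label{control}

Using the double of $M$, we regard $M$ as a domain with real analytic boundary in an open Riemann surface $\cR$ which deformation retracts onto $M$. Fix a point $t_0\in\Int M$ and a holomorphic $1$-form $\theta$ without zeros on $\cR$, and write $g'=dg/\theta$. For a compact set $K\subset\cR$, let $\cA(K)$ be the space of continuous functions on $K$ that are holomorphic in $\Int K$.

We use the Mergelyan--Bishop theorem in the following form, see \cite{FFW}. If $\cR\setminus K$ has finitely many relatively compact components and a point is chosen in each, then every function in $\cA(K)$ is a uniform limit of meromorphic functions on $\cR$ with poles only at these points. If there are no such components, $K$ is called \emph{Runge}.

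Let $f\colon M\to W$ be a horizontal curve. By \cite[Theorem 1.2]{F07}, its graph has a Stein neighbourhood $Z\subset\cR\times W$ which is fibrewise biholomorphic to an open set with convex fibres in a holomorphic vector bundle over a neighbourhood of $M$. We shrink $\cR$ so that all fibres $Z_t$ are nonempty. Vector bundles on $\cR$ are trivial, so we identify $Z$ with an open subset of $\cR\times\C^N$. Since $Z$ is Stein and homotopy equivalent to $\cR$, the pullback of $\xi$ to $Z$ is trivial by the Oka--Grauert principle. Let
\[
X_1,\dots,X_m\colon Z\to\C^N
\]
be a holomorphic frame for it. For every $t$, the fields $X_i(t,\cdot)$ and their iterated brackets span $\C^N$ at each point of $Z_t$. Let $X_0\colon Z\to\C^N$ be the velocity, in these coordinates, of the constant maps into $W$.

From now on all curves have their graphs in $Z$ and are written as maps $y\colon M\to\C^N$. Such a curve is horizontal if and only if
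\begin{equation}\label{ode}
y'=X_0(t,y)+\sum_{i=1}^m u_i(t)X_i(t,y)
\end{equation}
for some $u\in\cA(M)^m$, which we call its \emph{control}. The corresponding map into $W$ is an immersion exactly when $u$ has no zeros. While the graph stays in a fixed compact subset of $Z$, the metric induced from $W$ is uniformly comparable to $|u||\theta|$. We set
\[
d(u)=\inf\Big\{\int_\gamma|u||\theta| : \gamma\text{ is a path in $M$ from $t_0$ to $bM$}\Big\}.
\]
If $u$ is holomorphic near $M$ and $u_k\to u$ uniformly, then
\begin{equation}\label{lsc}
\liminf_{k\to\infty} d(u_k)\ge d(u).
\end{equation}
Indeed, unless $u\equiv0$, the zeros of $u$ lie in finitely many disks of arbitrarily small total diameter, and outside them $|u_k|/|u|\to1$ uniformly. The same holds on smoothly bounded subdomains of $M$.

\subsection{Regular curves and the period problem}

Choose embedded piecewise smooth loops $C_1,\dots,C_l\subset\Int M$, based at $t_0$ and otherwise disjoint, whose union $\Gamma$ is a deformation retract of $M$. If $M$ is a disk, then $l=0$ and $\Gamma=\{t_0\}$. The bouquet $\Gamma$ is Runge.

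Let $y^0$ be a horizontal curve with control $u^0$. For $u\in\mathcal C(\Gamma)^m$ near $u^0$, solve \eqref{ode} along each $C_k$ with the initial value $y^0(t_0)$, and let $\cP_k(u)$ be the final value minus the initial one. The \emph{period map} $\cP=(\cP_1,\dots,\cP_l)$ is holomorphic with values in $\C^{Nl}$, and $\cP(u^0)=0$.

Suppose $M_0\subset M$ is a smoothly bounded compact domain which deformation retracts onto $\Gamma$. If $u\in\cA(M_0)^m$ is uniformly close to $u^0$ and $\cP(u)=0$, then uniqueness and continuous dependence for \eqref{ode} show that $u$ is the control of a single-valued horizontal curve on $M_0$ close to $y^0$. This curve is holomorphic near $M_0$ if $u$ is.

Along a solution $y$ of \eqref{ode} put $A=D_yX_0+\sum_iu_iD_yX_i$. The linearised equation and its adjoint, for a row vector $p$, are
\begin{equation}\label{lin}
\eta'=A\eta+\sum_{i=1}^m v_iX_i,\qquad p'=-pA.
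\end{equation}
They give $(p\eta)'=\sum_iv_i\,pX_i$. A germ of a solution $y$ is \emph{singular} if there is a solution $p\not\equiv0$ with $pX_i\equiv0$ for $i=1,\dots,m$, and \emph{regular} otherwise. By the identity principle, regularity is preserved by analytic continuation. A regular solution has the following property.
\begin{itemize}
\item[($*$)] Let $\gamma\subset\Int M$ be an arc along which $y$ is defined, and let $\eta$ vanish at its initial point. As $v$ ranges over the continuous maps $\gamma\to\C^m$ vanishing near the endpoints, the final value of $\eta$ ranges over all of $\C^N$.
\end{itemize}
Otherwise some solution $p\not\equiv0$ would satisfy $\int_\gamma\sum_iv_i\,pX_i\,\theta=0$ for all such $v$, and the functions $pX_i$ would vanish on $\gamma$.

\begin{lm}\label{period}
Let $y^0$ be any horizontal curve, with control $u^0$.
\begin{enumerate}[label=\alph*)]
\item There are $e\in\cO(\cR)^m$, arbitrarily small on $M$, such that $u^0+e$ is the control of a regular horizontal curve on $M$ close to $y^0$.
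\item There is a finite dimensional subspace $E_0\subset\cO(\cR)^m$ with the following property. If $u_k\to u^0$ in $\mathcal C(\Gamma)^m$, then there are $e_k\to0$ in $E_0$ with $\cP(u_k+e_k)=0$ for all large $k$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose a subspace $V\subset\cO(\cR)$ of finite dimension $\nu>2N+Nl$ and set $E_1=V^m$. Let $\Delta$ be a small disk about $t_0$ and $B$ a small ball about $0$ in $E_1$. For $e\in B$ and $p_0\in\C^N\setminus\{0\}$, let $(y,p)$ solve \eqref{ode} and the adjoint equation on $\Delta$, with $u=u^0+e$, $y(t_0)=y^0(t_0)$ and $p(t_0)=p_0$. We call $e$ regular or singular according to the germ of $y$ at $t_0$.

We first show that the singular $e$ lie in a countable union of complex submanifolds of codimension greater than $Nl$ in $E_1$. For nonempty words $I$ in the letters $1,\dots,m$, define inductively $X_{jI}=[X_j,X_I]$, the bracket being taken in the variable $y$. Put $H_I=pX_I(t,y)$. Differentiating along $(y,p)$ gives
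\begin{equation}\label{ham}
H_I'=\sum_{i=1}^mu_iH_{iI}+p\big(\partial_tX_I+[X_0,X_I]\big).
\end{equation}
Suppose $e$ is singular and choose $p_0$ with $H_1\equiv\dots\equiv H_m\equiv0$. The fields $X_I$ span $\C^N$, so there is a shortest word $jI$ with $H_{jI}\not\equiv0$. Hence $(e,p_0)$ belongs to one of the countably many locally closed analytic sets
\[
\Sigma(I,j,t_1)=\{(e,p_0): H_I\equiv0,\ H_{jI}(t_1)\ne0\},
\]
where $t_1$ runs through a countable dense subset of $\Delta$.

On this set, \eqref{ham} expresses $u_j$ near $t_1$ as a holomorphic function of $t$, $y$, $p$ and the $u_i$ with $i\ne j$. Substituting it gives a differential equation for $(y,p)$ which involves only these $u_i$. Thus the data $(e_i)_{i\ne j}$, $y(t_1)$, $p(t_1)$ determine $(y,p)$ near $t_1$, then $e_j$, and then $p_0$. So $\Sigma(I,j,t_1)$ has an injective holomorphic map into a vector space of dimension $(m-1)\nu+2N$. Its projection to $E_1$ is therefore a countable union of submanifolds of codimension at least $\nu-2N>Nl$, as asserted.

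Consequently, every analytic subset of $B$ of codimension at most $Nl$ at $0$ contains regular points arbitrarily close to $0$. Applying this to $\{e:\cP(u^0+e)=0\}$ proves a).

For b) we may assume $l\ge1$. If $e$ is regular, then $d\cP$ at $u^0+e$ maps $\cO(\cR)^m$ onto $\C^{Nl}$, by ($*$) on each loop and Mergelyan's theorem. For a finite dimensional space $E_1\subset E\subset\cO(\cR)^m$, the set of $e\in B$ at which this differential is not surjective on $E$ is analytic, and it decreases as $E$ grows. A decreasing directed family of analytic sets is stationary on compact subsets. After shrinking $B$, we thus find $E_2\supset E_1$ on which the differential is surjective for every regular $e\in B$.

Let $T$ be an irreducible component through $0$ of the zero set of $\cP(u^0+\cdot)$ in a small ball of $E_2$. Its codimension $c$ is at most $Nl$. The set $T\cap E_1$ has codimension at most $c$ in $E_1$ at $0$, so it contains a regular point $e\in B$. Near $e$, the whole zero set in $E_2$ is a manifold of codimension $Nl$. Hence $c=Nl$.

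It follows that $E_2$ has a linear subspace $E_0$ of dimension $Nl$ on which $0$ is an isolated zero of $\cP(u^0+\cdot)$. An isolated zero of a holomorphic map between spaces of equal dimension has positive local degree. The maps $\cP(u_k+\cdot)$ converge to $\cP(u^0+\cdot)$ uniformly near $0\in E_0$, so they have zeros $e_k\to0$.
\end{proof}

\subsection{General position}

The next lemma uses the standard transversality argument, as in \cite{AFL}.

\begin{lm}\label{general}
Every horizontal curve is a $\mathcal C^1(M)$ limit of horizontal immersions into $W$ which are holomorphic near $M$. If $N\ge3$, they may be chosen to be embeddings of $M$.
\end{lm}

\begin{proof}
Approximate the control uniformly on $M$ by elements of $\cO(\cR)^m$ and correct the periods by Lemma \ref{period} b). We may thus assume that the curve is defined on a slightly larger bordered surface $M'$, with $M\subset\Int M'$. By Lemma \ref{period} a) on $M'$, we may assume that it is regular. The period map is then a submersion, so the nearby horizontal curves on $M'$ form a Banach manifold $\mathcal M$. Its tangent vectors are the single-valued solutions $(\eta,v)$ of the first equation in \eqref{lin}.

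Let $s,s'\in M$ be distinct. Choose a bouquet based at $s$ which misses $s'$, and join $s$ to $s'$ by an arc meeting the bouquet only at $s$. The union is Runge. Consider solutions with $\eta(s)=0$ and $v\in\cO(\cR)^m$. By ($*$) and Mergelyan's theorem, the linear map which assigns to $v$ the periods of $\eta$, the value $\eta(s')$ and the value $v(s)$ is surjective. Therefore $\mathcal M$ has tangent vectors with $\eta(s)=0$ and arbitrary $\eta(s')$ and $v(s)$.

By compactness there is a finite dimensional submanifold $B\subset\mathcal M$ through our curve on which evaluation of the control at $s$ is a submersion to $\C^m$ for every $s\in M$. The pairs in $M\times B$ at which the control vanishes have codimension $m\ge2$. Hence almost every curve in $B$ is an immersion on $M$.

Replace the curve by such an immersion, again regular by Lemma \ref{period} a). There is a neighbourhood of the diagonal of $M\times M$ containing no double points of any nearby curve. On its compact complement, choose $B$ so that the evaluation map $B\to W\times W$ at $(s,s')$ is transverse to the diagonal. The double points then have codimension $N$ in $M\times M\times B$. If $N\ge3$, almost every curve in $B$ is injective.
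\end{proof}

\subsection{The Riemann--Hilbert problem for horizontal curves}

Let $y$ be a horizontal curve and let $a\colon bM\to\C^m$ be continuous. For $s\in bM$ consider the initial value problem
\begin{equation}\label{disks}
\frac{dD_s}{d\zeta}=\sum_{i=1}^ma_i(s)X_i(s,D_s),\qquad D_s(0)=y(s).
\end{equation}
Under the identification of $Z_s$ with an open subset of $W$, the solution is a horizontal disk.

\begin{lm}\label{RH}
Suppose $y$ is holomorphic near $M$ with control $u$, $|a|\equiv r>0$, and every solution $D_s$ of \eqref{disks} is defined on $\overline\D$ with values in $Z_s$. For every $\varepsilon>0$ there is a horizontal curve $\tilde y$, holomorphic near $M$ and with control $\tilde u$, such that
\begin{enumerate}[label=\roman*)]
\item $\dist(\tilde y(s),D_s(b\D))<\varepsilon$ for every $s\in bM$, and
\item $d(\tilde u)>d(u)+r-\varepsilon$.
\end{enumerate}
\end{lm}

\begin{proof}
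By Ahlfors \cite{Ahl} there is a proper holomorphic map $h\colon\Int M\to\D$. It extends across $bM$ by reflection, and $dh\ne0$ on $bM$. For small $\delta>0$, the domain $M_\delta=\{t\in M:|h(t)|\le1-\delta\}$ deformation retracts onto $\Gamma$. The remaining collar is foliated by the arcs $J_s$ ending at $s\in bM$ on which $h=\tau h(s)$, $1-\delta\le\tau\le1$. Below, $C$ denotes constants depending only on $y$, $a$ and $h$.

Fix a small $\sigma\in(0,r)$. By Mergelyan's theorem there is a meromorphic map $b$ from $\cR$ to $\C^m$, whose only pole is at a zero of $h$, with $|b-a|<\sigma$ on $bM$. Choose $\delta<\sigma$ so small that $|b-a(s)|<\sigma$ on $J_s$ for all $s$. For large $k$ the map $b\,(h^k)'$ is holomorphic near $M$, and it tends to zero uniformly on $M_\delta$. Lemma \ref{period} b) provides $e_k\to0$ such that
\[
u_k=u+e_k+b\,(h^k)'
\]
has vanishing periods. The corresponding horizontal curves $y_k$ are defined on $M_\delta$ and converge there uniformly to $y$.

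We continue $y_k$ along $J_s$. With $\zeta=h^k$, equation \eqref{ode} reads
\[
dy_k=\Big(X_0+\sum_i(u+e_k)_iX_i\Big)(t,y_k)\,\theta+\sum_ib_i(t)X_i(t,y_k)\,d\zeta.
\]
Compare $y_k$ with $D_s(\zeta)$ for as long as $(t,y_k)$ remains in a fixed compact neighbourhood in $Z$ of the set $\{(s,D_s(\zeta)):s\in bM,\ |\zeta|\le1\}$. At the initial point of $J_s$ they differ by at most $C\delta$ if $k$ is large. The first term on the right has total variation at most $C\delta$ on $J_s$. The coefficient of $d\zeta$ differs from the one in \eqref{disks} by at most $C(\sigma+|y_k-D_s(\zeta)|)$. Finally, the total variation of $\zeta$ on $J_s$ is at most $1$, whatever the value of $k$. Gronwall's inequality gives
\[
|y_k-D_s(h^k)|\le C\sigma\quad\text{on }J_s.
\]
For small $\sigma$ the solution therefore stays in the chosen neighbourhood and exists on all of $J_s$. As the arcs foliate the collar, these continuations define a horizontal curve $y_k$, holomorphic near $M$. Since $|h(s)|=1$, it satisfies i).

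In the collar we have $|\theta|\le C|dh|$, and hence, with $\tau=|h|$,
\[
|u_k||\theta|\ge\max\{0,\,(r-\sigma)k\tau^{k-1}-C\}\,|d\tau|.
\]
Thus a path crossing the collar has length at least $(r-\sigma)(1-(1-\delta)^k)-C\delta$. By \eqref{lsc} on $M_\delta$, for large $k$ every path in $M_\delta$ from $t_0$ to $bM_\delta$ has length at least $d(u)-C\delta$. Adding the two estimates gives ii) for $\tilde y=y_k$, if $\sigma$ is small and $k$ is large.
\end{proof}

\section{The main Lemma}

We now choose the disks \eqref{disks} nearly tangent to supporting hyperplanes of balls centred on the starting curve. A disk of size $r$ then adds about $r$ to the boundary distance and only $O(r^2)$ to the squared displacement. We write $\|\cdot\|_M$ for the supremum norm on $M$.

\begin{lm}\label{mainlemma}
Let $y^0$ be a horizontal curve, holomorphic near $M$. Given $\varepsilon,\Lambda>0$, there is a horizontal curve $y$, holomorphic near $M$ and with control $u$, such that
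\[
\|y-y^0\|_M\le\varepsilon\quad\text{and}\quad d(u)>\Lambda.
\]
\end{lm}

\begin{proof}
We may assume that $\varepsilon\le1$ and that the compact tube
\[
T=\{(t,y):t\in M,\ |y-y^0(t)|\le\varepsilon\}
\]
lies in $Z$.

\begin{claim}\label{step}
There are $C,r_0>0$, depending only on $T$, with the following property. If $0<r\le r_0$ and $y$ is a horizontal curve with control $u$, holomorphic near $M$ and with graph in $T$, then there is a horizontal curve $\tilde y$ with control $\tilde u$, holomorphic near $M$, such that
\[
\|\tilde y-y^0\|_M^2\le\|y-y^0\|_M^2+Cr^2,\qquad d(\tilde u)\ge d(u)+r/2.
\]
\end{claim}

\begin{proof}[Proof of Claim]
For $s\in bM$ put $q(s)=y(s)-y^0(s)$, and consider the linear form
\[
\ell_s(a)=\Big\langle\sum_ia_iX_i(s,y(s)),\,q(s)\Big\rangle,\qquad a\in\C^m,
\]
where $\langle\cdot,\cdot\rangle$ is the Hermitian product on $\C^N$. If $q(s)\ne0$, its kernel consists of the horizontal directions in the complex tangent hyperplane at $y(s)$ to the sphere with centre $y^0(s)$.

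Since $bM$ has real dimension one, there is a continuous family of nonzero forms $\tilde\ell_s$ with $\|\tilde\ell_s-\ell_s\|\le r$. Their kernels form a complex vector bundle of rank $m-1\ge1$ over a union of circles, and such a bundle is trivial. Hence there is a continuous map $a\colon bM\to\C^m$ with
\[
|a(s)|=r,\qquad|\ell_s(a(s))|\le r^2.
\]

If $r_0$ is small in terms of $T$, the disks \eqref{disks} are defined on $\overline\D$ and satisfy
\[
D_s(\zeta)=y(s)+\zeta\sum_ia_i(s)X_i(s,y(s))+O(r^2),
\]
with a constant depending only on $T$. Expanding the square gives
\[
|D_s(\zeta)-y^0(s)|^2=|q(s)|^2+2\operatorname{Re}\big(\zeta\,\ell_s(a(s))\big)+O(r^2)=|q(s)|^2+O(r^2).
\]
Apply Lemma \ref{RH} with the error $\min\{r^2,r/2\}$. This yields the second inequality of the claim, and the first one on $bM$. The maximum principle for $\tilde y-y^0$ extends the first inequality to $M$.
\end{proof}

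Starting from $y^0$, apply Claim \ref{step} $J=\lfloor\varepsilon^2/(Cr^2)\rfloor$ times with the same $r$. After $j\le J$ steps the squared distance from $y^0$ is at most $jCr^2\le\varepsilon^2$, so all graphs remain in $T$. The last control satisfies $d(u)\ge Jr/2$, and $Jr\to\infty$ as $r\to0$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main}]
A distribution of rank at most one is integrable, so $m\ge2$. Use the coordinates of Section \ref{control}, let $y_0$ represent $f$, and choose $\varepsilon_0>0$ so small that the closed $\varepsilon_0$-tube about its graph lies in $Z$. Fix a distance function on $M$.

We construct horizontal curves $y_j$, smoothly bounded compact domains $K_j\ni t_0$ exhausting $\Int M$, and numbers $\varepsilon_j>0$, such that for $j\ge1$:
\begin{enumerate}[label=(\alph*$_j$)]
\item $\|y_j-y_{j-1}\|_M<\varepsilon_{j-1}/2$ and $\varepsilon_j<\varepsilon_{j-1}/2$.
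\item If $y$ is continuous on $M$, holomorphic and horizontal on $\Int M$, and $\|y-y_j\|_M\le\varepsilon_j$, then its control $u$ has no zeros on $K_j$, and every path from $t_0$ to $bK_j$ has $|u||\theta|$-length greater than $j$.
\item If $N\ge3$, the map into $W$ represented by any such $y$ separates all pairs of points of $M$ at distance at least $1/j$.
\end{enumerate}
Given $y_{j-1}$, apply Lemma \ref{general}, then Lemma \ref{mainlemma}, and then Lemma \ref{general} again. In view of \eqref{lsc}, we obtain a curve $y_j$ as close to $y_{j-1}$ as we wish, with $d(u_j)>j$, which represents an immersion of $M$, and an embedding if $N\ge3$. Take $K_j$ so large that the distance from $t_0$ to $bK_j$ still exceeds $j$. For small $\varepsilon_j$, condition (b$_j$) follows from the Cauchy estimates and (c$_j$) from compactness.

By (a$_j$), the sequence converges uniformly to a continuous map $y$ with $\|y-y_j\|_M\le\varepsilon_j$ for all $j\ge0$. The corresponding map $F\colon M\to W$ is holomorphic and horizontal on $\Int M$. It is a complete immersion there by (b$_j$), and it is injective on $M$ by (c$_j$) if $N\ge3$. Since $\varepsilon_0$ was arbitrarily small, the theorem follows.
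\end{proof}

Corollary \ref{exist} is obtained by applying Theorem \ref{main} to a constant map into the given open set.

\begin{proof}[Proof of Corollary \ref{rank}]
By Nagano's theorem \cite{Nag}, applied to the real and imaginary parts of holomorphic sections of $\xi$, the manifold $W$ is partitioned into injectively immersed submanifolds whose tangent spaces are spanned by these sections and their iterated brackets. The tangent spaces are complex, so the leaves are complex manifolds, and $\xi$ is completely nonintegrable on each of them. By uniqueness for ordinary differential equations, a horizontal curve in $W$ is a horizontal curve in a single leaf. If the rank is at least two, we apply Theorem \ref{main} in that leaf.

If the rank is one, a horizontal disk close to a constant map lies in a single plaque of a small flow box. A complete immersed one would give a bounded holomorphic immersion $\D\to\C$ inducing a complete metric. Such an immersion would be a covering of $\C$, which is impossible.
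\end{proof}

\section{Exotic contact structures on Euclidean spaces}\label{secExotic}

Write the points of $\C^{2n+1}$ as $(w,z)$, where $w=(w_1,\dots,w_{2n})$. In this section $|\cdot|$ is the maximum norm. Set
\[
\lambda=\sum_{j=1}^n(w_{2j-1}\,dw_{2j}-w_{2j}\,dw_{2j-1}).
\]
Then $dz+\lambda$ is a contact form, and every line through the origin in the hyperplane $\{z=0\}$ is Legendrian. We keep the lines in a prescribed cone $\{P=0\}$ and exclude all entire Legendrian curves that do not lie over this cone. As in \cite{F17}, the contact forms are pulled back from a Fatou--Bieberbach domain. Domains similar to the following one appear in \cite{RR}.

\begin{lm}\label{FB}
There is a domain $\Omega\subset\C^{2n+1}$, biholomorphic to $\C^{2n+1}$, such that
\begin{equation}\label{cone}
\{z=0\}\subset\Omega\subset\{|z|<2+2|w|\}.
\end{equation}
Near every point $q\in b\Omega$ there is a holomorphic function which vanishes at $q$ and has no zeros in $\Omega$.
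\end{lm}

\begin{proof}
For a small $\epsilon>0$, let $U_0\subset\C^2$ be the basin of attraction of the origin for the H\'enon map $H(w_1,w_2)=(w_1^2+\epsilon w_2,\epsilon w_1)$. The basin of an attracting fixed point of an automorphism of $\C^2$ is biholomorphic to $\C^2$ \cite{RR}. The region $\{|w_1|\ge\max(|w_2|,2)\}$ is mapped into itself, and on it $|w_1|$ grows by a factor of at least $2-\epsilon$. So it misses $U_0$.

Put $U=U_0\times\C^{2n-2}$ and choose a biholomorphism $\Psi\colon U\to\C^{2n}$ with $\Psi(0)=0$. With $e_1=(1,0,\dots,0)$, define
\[
\Omega=\{(w,z): zw+z^2e_1\in U\}.
\]
The maps
\[
(w,z)\mapsto\big(\Psi(zw+z^2e_1)/z,\ z\big),\qquad(v,z)\mapsto\big(\Psi^{-1}(zv)/z-ze_1,\ z\big)
\]
extend holomorphically across $z=0$, and they are mutually inverse maps between $\Omega$ and $\C^{2n+1}$. If $|z|\ge2+2|w|$, then $|zw_1+z^2|\ge|z|(2+|w|)\ge\max(|zw_2|,2)$. This proves \eqref{cone}.

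For the last assertion it suffices to find, through every point of $bU_0$, a germ of a complex curve disjoint from $U_0$. This is known \cite{FS}, and we recall the reason. On $\overline{U_0}$ we have $|w_1|\le\max(|w_2|,2)$, so every orbit in $\overline{U_0}$ eventually stays in $\{|w_1|,|w_2|\le2\}$. For small $\epsilon$, the set $\{|w_1|\le3/4,\ |w_2|\le2\}$ lies in $U_0$. Hence an orbit in $bU_0$ eventually satisfies $3/2\le|2w_1|\le4$, while $DH$ differs from $\operatorname{diag}(2w_1,0)$ by $\epsilon$. The Hadamard--Perron theorem gives a local stable holomorphic curve along this orbit. Its points are asymptotic to the orbit and therefore are not attracted to the origin.
\end{proof}

On $\Omega$ the variable $z$ is bounded in terms of $w$. We use this with a lacunary series, a device which in \cite{Glo,F17} serves to build shears. Extend the indices of the variables $w_k$ periodically modulo $2n$, and set
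\[
G(w)=\sum_{k=1}^\infty\Big(\frac{w_k}{k}\Big)^{m_k},\qquad\beta_P=dz+\lambda-d(PG),
\]
where $m_k\ge k$ are integers and $P$ is a polynomial in $w$. The function $G$ is entire. The form $\beta_P$ is contact, being the pullback of $dz+\lambda$ by the automorphism $(w,z)\mapsto(w,z-P(w)G(w))$.

\begin{lm}\label{bound}
The exponents $m_k$ may be chosen, independently of $P$, so that the following holds. Let $K\ge1$ be an integer which bounds the degree of $P$ and the sum of the moduli of its coefficients. If $(w,z)\colon\D\to\Omega$ is a holomorphic $\beta_P$-Legendrian disk with
\[
|w(0)|\le K/2,\qquad|P(w(0))|\ge1/K,
\]
then $|w(t)|\le K+2n$ for $|t|\le1/2$.
\end{lm}

\begin{proof}
Put $r_k=1-2^{-k}$ and fix radii $r_k<r_k''<r_k'<r_{k+1}$. By the Schwarz--Pick lemma there is $\delta_k\in(0,1/4)$ such that every holomorphic map $\psi\colon r_k''\D\to\overline\D$ with $|\psi(0)|\le1/2$ satisfies $|\psi|\le1-2\delta_k$ on $r_k\overline\D$. We choose the $m_k$ successively, always with $(1-\delta_k)^{m_k}\le2^{-k}$, so as to obtain
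\begin{equation}\label{down}
|w_k(t)|\le k(1-\delta_k)\quad\text{for }|t|\le r_k\text{ and all }k\ge K.
\end{equation}
The cases $k=K,\dots,K+2n-1$ then give the lemma.

By a dilation we may assume that the disk is holomorphic near $\overline\D$. Then \eqref{down} holds for all large $k$, and we argue by descending induction. Suppose that $k\ge K$ and that \eqref{down} holds for all larger indices. Let $C_k\ge1$ denote constants depending only on $n$, $k$ and $m_1,\dots,m_{k-1}$.

On $r_{k+1}\overline\D$ we have $|w|\le k+2n$, and so $|z|\le C_k$ by \eqref{cone}. The Cauchy estimates give $|dw/dt|\le C_k$ on $r_k'\overline\D$. Moreover $|G(w(0))|\le C_k$, since $|w(0)|\le k/2$. Integrating the Legendrian equation $d((PG)\circ w)=dz+w^*\lambda$, we get
\[
|(PG)\circ w|\le C_k,\qquad|P\circ w|\le C_k\qquad\text{on }r_k'\overline\D.
\]
On the circle $|t|=r_k'$, the subharmonic function $\log|G\circ w|$ is thus bounded by the nonnegative function $\log(C_k/|P\circ w|)$. By Jensen's inequality, the mean of the latter is at most $\log(kC_k)$. The Poisson inequality now gives $|G\circ w|\le C_k$ on $r_k''\overline\D$, with a new constant.

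On this disk the terms of $G\circ w$ of index less than $k$ are bounded by $C_k$. Those of index greater than $k$ have sum at most $1$, by the induction hypothesis. Hence $|w_k/k|^{m_k}\le C_k$ on $r_k''\D$, and the definition of $\delta_k$ yields
\[
|w_k|\le k\,C_k^{1/m_k}(1-2\delta_k)\quad\text{on }r_k\overline\D.
\]
The constant $C_k$ does not depend on $m_k$, $P$, $K$ or the disk. Choosing $m_k$ so large that $C_k^{1/m_k}(1-2\delta_k)\le1-\delta_k$ proves \eqref{down}.
\end{proof}

For a vector $v$ in the contact plane at $q$, the \emph{Kobayashi--Royden pseudometric} $\kappa(q,v)$ is the infimum of the numbers $c>0$ for which there is a holomorphic Legendrian disk $g$ on $\D$ with $g(0)=q$ and $c\,g'(0)=v$. A contact structure is \emph{complete hyperbolic} if $\kappa$ is locally bounded below by a Hermitian norm and every divergent Legendrian path has infinite $\kappa$-length.

\begin{proof}[Proof of Theorem \ref{exotic}]
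Let $\Phi\colon\C^{2n+1}\to\Omega$ be a biholomorphism and set $\alpha_P=\Phi^*\beta_P$. These contact forms depend affinely on $P$. We work on $(\Omega,\ker\beta_P)$.

Let $(w,z)\colon\C\to\Omega$ be an entire Legendrian curve with $P(w(t_1))\ne0$ for some $t_1$. Apply Lemma \ref{bound} to its restrictions to arbitrarily large disks about $t_1$, with one fixed $K$. It follows that $w$ is bounded, hence constant, and then $z$ is constant too. Thus every nonconstant entire Legendrian curve satisfies $P\circ w\equiv0$.

Suppose now that $P$ is nonsingular and homogeneous of degree at least two. Identify the contact planes with $\C^{2n}$ by $dw$. For $q\in\Omega$, let $\mathcal C_q\subset\C^{2n}$ be the set of velocities at $q$ of entire Legendrian curves. We have three facts.
\begin{enumerate}[label=\roman*)]
\item If $q=(w,z)$ with $w\ne0$, then $\mathcal C_q$ lies in the hyperplane $\ker dP(w)$.
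\item If $q=(0,z)$, then $\mathcal C_q\subset\{P=0\}$. Indeed, if $w(0)=0$, then $P(w'(0))$ is the coefficient of $t^{\deg P}$ in $P\circ w$.
\item $\mathcal C_{(0,0)}=\{P=0\}$. Indeed, if $P(v)=0$, the line $t\mapsto(tv,0)$ lies in $\Omega$ by \eqref{cone}, and both $\lambda$ and $PG$ vanish on it.
\end{enumerate}
The polynomial $P$ has no multiple factors, so the cone $\{P=0\}$ is not contained in a hyperplane.

An isomorphism from $\ker\beta_P$ to $\ker\beta_Q$ maps the sets $\mathcal C_q$ linearly onto the corresponding sets for $Q$. By i) and iii), it maps the origin to a point with $w=0$. By ii), its differential there gives $A\in GL_{2n}(\C)$ with $A\{P=0\}\subset\{Q=0\}$. Hence $P$ divides $Q\circ A$. The inverse isomorphism shows that the degrees are equal, and after rescaling $A$ we have $P=Q\circ A$. This proves I).

For $P=1$, apply Lemma \ref{bound} with $K=\lfloor2|w(0)|\rfloor+1$. Together with \eqref{cone}, it shows that every Legendrian disk $g$ in $\Omega$ satisfies
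\begin{equation}\label{half}
|g(t)|\le C(1+|g(0)|)\quad\text{for }|t|\le1/2.
\end{equation}
Therefore $\kappa(q,v)\ge c|v|/(1+|q|)$ for some $c>0$. A divergent Legendrian path of finite $\kappa$-length would be bounded and of finite Euclidean length, so it would converge to a point $q_0\in b\Omega$. Let $\varphi$ be the function at $q_0$ given by Lemma \ref{FB}, on a neighbourhood where $|\varphi|<1$. By \eqref{half}, all Legendrian disks centred near $q_0$ map a fixed smaller disk into this neighbourhood. The Schwarz lemma for the punctured disk gives
\[
\kappa\ge\frac{c'\,|d\varphi|}{|\varphi|\log(1/|\varphi|)}
\]
near $q_0$, with $c'>0$. Since $\varphi\to0$ along the path, its length is infinite after all. This proves II).

Finally, the nonsingular homogeneous polynomials of a given degree form a nonempty open subset of a vector space whose dimension tends to infinity with the degree. The orbits of $GL_{2n}(\C)$ have dimension at most $4n^2$. At a nonsingular polynomial whose orbit has maximal dimension, take a small affine ball complementary to the tangent spaces of the orbits. Each orbit meets this ball in a set that is discrete in the orbit, hence countable. By I), we obtain holomorphic families of contact structures, of arbitrarily large dimension, in which every isomorphism class occurs at most countably often. In particular there is a continuum of classes.
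\end{proof}

\end{document}
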